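\documentclass[doublespacing]{elsart}
\usepackage{amssymb}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}

\begin{document}

\begin{frontmatter}

\title{Computation of the Lyapunov Spectrum in General Relativity
from Proper Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The invariant Lyapunov exponent (LE) of Wu and Huang uses the proper
distance between an observer and one neighbor. We prove that, for
geodesic and charged motion, proper distances alone determine all six
LEs of the phase space. On every orbit, the running maxima of the
three axes of a small cloud of neighbors agree with those of the
phase-space stretching factors up to an explicit factor, whose
dependence on the tidal field is optimal. We give an algorithm with
three neighbors and prove its convergence. We also show that the
original limit can fail to exist, even in vacuum, and that under the
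strong energy condition chaos forces caustics at a definite minimum
rate.
\end{abstract}

\end{frontmatter}

Chaos shows itself in the exponential separation of nearby orbits. A
particle moving in three dimensions has six rates of separation, the
Lyapunov exponents (LEs). The largest tells whether the motion is
chaotic, and the others tell how many directions are unstable and how
fast a cloud of particles disperses.

In Newtonian mechanics the LEs are defined in the phase space. They
are usually computed by following several deviation vectors, each made
of a position and a velocity, and orthonormalizing them at regular
intervals \cite{BGGS}. In general relativity both the time and the
norm must be freed from the coordinates. Sota et al.\ \cite{SSM} used
the proper time and a covariant norm in the phase space. Wu \& Huang
\cite{WH} proposed to leave the velocities out, and defined
\begin{equation}\label{WH}
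\lambda_R=\lim_{\tau\to\infty}\frac{1}{\tau}
\ln\frac{\Delta L(\tau)}{\Delta L(0)},
\end{equation}
where $\tau$ is the proper time of an observer and $\Delta L$ is the
proper distance to a neighbor. They argued that $\lambda_R$ is
coordinate invariant and that no information is lost with the
velocities, and they suggested that the other LEs could be found in
the same way.

The behavior of the phase-space LEs under spacetime transformations
has since been settled for wide classes of systems by Motter \cite{Mo}
and Motter \& Saa \cite{MS}. The status of Eq.(\ref{WH}) is less
clear. Wu et al.\ \cite{WHZ} found numerical agreement among three
versions of it, but Lukes-Gerakopoulos \cite{LG} asked whether a
distance in the configuration space gives the true maximum LE or only
separates order from chaos. The difficulty comes from caustics, where
a deviation vector is almost a pure velocity and its position part is
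nearly zero.

Several related results are known. Without conjugate points, the sum
of the positive LEs is the growth rate of a spatial volume
\cite{FM,Ar}. Ma\~n\'e \cite{Ma} allowed conjugate points and obtained
the topological entropy from such a volume, averaged over time and
over all orbits. Vogelsberger et al.\ \cite{VWHS} identified chaotic
Newtonian orbits numerically from the density of a stream, removing
the caustics by taking an envelope. Bianchi et al.\ \cite{BHY}
recovered sums of LEs from a generic subsystem of a linear Hamiltonian
system, whereas the projection on the positions is a fixed one. In
this letter we recover each LE on an individual orbit, with caustics
allowed and with explicit error bounds. Throughout, the separations
are infinitesimal.

Now let the observer have 4-velocity $U^\alpha$ and 4-acceleration
$a^\alpha$, and let $h_{\alpha\beta}=g_{\alpha\beta}+U_\alpha U_\beta$.
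We take $c=1$, and Latin indices refer to an orthonormal triad
orthogonal to $U$. A neighbor is described by the variation field $Z$
of a one-parameter family of orbits. Another choice of the time
coordinate changes $Z$ only by a multiple of $U$. Thus $\xi=hZ$ and
$\Delta L=\|\xi\|$ are exactly invariant, and so is everything built
from them below. In a Fermi--Walker triad one has (\cite{HE}, Sec.~4.1)
\begin{equation}\label{dev}
\dot\xi=\nabla_\xi U,\qquad
\ddot\xi=-E\xi+h\nabla_\xi a+(a\cdot\xi)a,
\end{equation}
where a dot means $d/d\tau$ and
$E_{ij}=R_{i\alpha j\beta}U^\alpha U^\beta$. For a geodesic this is
\begin{equation}\label{jac}
\ddot\xi+K(\tau)\xi=0,\qquad K=K^T,
\end{equation}
with $K=E$. Charged motion, $a_\alpha=qF_{\alpha\beta}U^\beta$, reduces
to the same form. Indeed Eq.(\ref{dev}) becomes
$\ddot\xi=B\dot\xi-K_0\xi$, with $B_{ij}=qF_{ij}$ and
$(K_0)_{ij}=E_{ij}-a_ia_j-qF_{i\beta;j}U^\beta$. The identity
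$F_{[\alpha\beta;\gamma]}=0$ gives $K_0-K_0^T=-\dot B$. In the Larmor
triad, rotated by the orthogonal matrix $O$ with $\dot O=BO/2$, we
obtain Eq.(\ref{jac}) with the symmetric matrix
$K=O^T(K_0+\dot B/2-B^2/4)O$. The rotation preserves distances, and it
changes the norm in the phase space by a bounded factor if $B$ is
bounded. From now on $K$ is any piecewise continuous symmetric matrix.

Fix a frequency $\kappa>0$ and let $\Phi(\tau)$ be the $6\times6$
propagator of $(\xi,\dot\xi/\kappa)$. It is symplectic, so its singular
values are $\sigma_1\ge\sigma_2\ge\sigma_3\ge1$ and their reciprocals.
The LEs in the phase space are $\pm\lambda_j$, where
\begin{equation}\label{lam}
\lambda_j=\lim_{\tau\to\infty}\frac{1}{\tau}\ln\sigma_j(\tau),
\qquad j=1,2,3.
\end{equation}
These limits exist for almost every orbit of an invariant probability
measure for which $\|K\|$ is integrable \cite{Os}. We assume their
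existence only where $\lambda_j$ appears.

The columns of $\Phi$ describe a cloud of six neighbors
$\xi_1,\dots,\xi_6$. Their positions form the $3\times6$ matrix $P$ of
the upper three rows. Let $p_1\ge p_2\ge p_3$ be the singular values
of $P$, that is, the principal axes of the cloud in the observer's
space. The $p_j^2$ are the nonzero eigenvalues of the matrix
$(\xi_m\cdot\xi_n)$, so they are fixed by the proper distances among
the seven particles. We define the relativistic LEs by
\begin{equation}\label{Lam}
\Lambda_j=\lim_{T\to\infty}\frac{1}{T}
\ln\max_{0\le\tau\le T}p_j(\tau),\qquad j=1,2,3.
\end{equation}
A running maximum has been used before for the fast Lyapunov indicator
\cite{WHZ}. Any other cloud whose initial data span the phase space
has the same axes up to bounded factors, so $\Lambda_j$ depends neither
on the cloud nor on $\kappa$.

A projection cannot increase singular values. Hence $p_j\le\sigma_j$,
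and every term of
\begin{equation}\label{D}
D(\tau)=\sum_{j=1}^3\ln\frac{\sigma_j(\tau)}{p_j(\tau)}
\end{equation}
is nonnegative. Write $|K|$ for the sum of the absolute values of the
eigenvalues of $K$, $\langle\cdot\rangle_I$ for the mean over an
interval $I$ of length $|I|$, and $\ln^+x=\max(\ln x,0)$. Our main
result is the following.

{\it On every orbit and for every interval $I$,
\begin{equation}\label{mean}
\langle D\rangle_I\le 3+3\ln2+\frac{\pi^2}{2\kappa|I|}
+\frac32\ln^+\frac{\langle|K|\rangle_I}{\kappa^2}.
\end{equation}
Furthermore, let $\omega\ge\kappa$ and $T\ge\pi/\omega$, and suppose
that $\langle|K|\rangle_I\le\omega^2$ for every $I\subset[0,T]$ of
length $\pi/\omega$. Then, for $j=1,2,3$,
\begin{equation}\label{max}
0\le\ln\max_{[0,T]}\sigma_j-\ln\max_{[0,T]}p_j
\le10+\ln\frac{\omega}{\kappa}.
\end{equation}
In particular $\Lambda_j=\lambda_j$ whenever $\int_0^T|K|\,d\tau$ grows
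more slowly than every exponential.}

If $|K|\le\kappa^2$, the finite-time values obtained from distances and
from the phase space therefore differ by at most $10/T$. The last
assertion follows from Eq.(\ref{max}) with
$\omega=\max(\kappa,\pi^{-1}\int_0^T|K|\,d\tau)$, because
$\lambda_j\ge0$. We prove the two inequalities in three steps. The
complex Riccati equation that we use is a standard tool in spectral
theory \cite{KS}. The fact that caustics are crossed at a nonzero
speed, which lies behind the estimate, is also the mechanism of
\cite{Ma}.

First we change the unit of time. For any $\omega\ge\kappa$ put
$r=\omega/\kappa$ and $s=\omega\tau$, and let a prime mean $d/ds$. The
matrix $\Psi=\diag(r^{1/2},r^{-1/2})\Phi$, written in $3\times3$
blocks, is symplectic, and its columns are $r^{1/2}(\xi,\xi')$. We mark
the quantities of $\Psi$ with a tilde. Then
\begin{equation}\label{scale}
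\tilde p_j=r^{1/2}p_j,\qquad \tilde\sigma_j\ge r^{-1/2}\sigma_j,
\qquad D\le\tilde D+3\ln r.
\end{equation}

Secondly we bound $\tilde D$ by a determinant. Let $(Y_1,Y_2)$ be the
upper blocks of $\Psi$, and put
\[
Y=Y_1+iY_2,\qquad A_\pm=\frac12(Y\mp iY').
\]
Since $\Psi$ is symplectic, $Y_1Y_2^T$ is symmetric. So
$YY^\dagger=Y_1Y_1^T+Y_2Y_2^T$ and
$|\det Y|=\tilde p_1\tilde p_2\tilde p_3$. Every real symplectic matrix
can be written as $\Psi=O_1\diag(\tilde\sigma,\tilde\sigma^{-1})O_2$
\cite{ADMS}. Here $\tilde\sigma=\diag(\tilde\sigma_j)$, and $O_k$ has
the block rows $({\rm Re}\,u_k,{\rm Im}\,u_k)$ and
$(-{\rm Im}\,u_k,{\rm Re}\,u_k)$ with $u_k$ unitary. Multiplying out,
we find
\[
A_+=\frac12u_1(\tilde\sigma+\tilde\sigma^{-1})u_2,\qquad
A_-=\frac12\bar u_1(\tilde\sigma-\tilde\sigma^{-1})u_2.
\]
Thus $W=A_-A_+^{-1}$ exists at all times, and its operator norm is less
than 1. From $Y=(1+W)A_+$ and
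$|\det A_+|\ge\tilde\sigma_1\tilde\sigma_2\tilde\sigma_3/8$ we get
\begin{equation}\label{det}
\tilde D\le3\ln2-\ln|\det(1+W)|.
\end{equation}

Thirdly we average over time. With $M=K/\omega^2-1$, Eq.(\ref{jac})
reads $A_\pm'=\pm iA_\pm\pm\frac{i}{2}MY$. Therefore
\begin{equation}\label{ric}
W'=-2iW-\frac{i}{2}(1+W)M(1+W).
\end{equation}
Let $f(w)=\sum_{m\ge1}f_mw^m$ converge for $|w|<1$, and define
\[
\chi(w)=\sum_{m\ge1}\frac{f_m}{m}w^m,\qquad
\psi(w)=\frac{(1+w)^2f(w)}{w}.
\]
We have $(\tr\chi(W))'=\tr[(d\chi/dw)(W)\,W']$. Inserting
Eq.(\ref{ric}) and using the cyclic property of the trace gives the
exact identity
\begin{equation}\label{id}
\tr f(W)=\frac{i}{2}\,\frac{d}{ds}\tr\chi(W)-\frac14\tr[\psi(W)M].
\end{equation}
Denote by $[\chi]$ and $[\psi]$ the sums of the absolute values of the
Taylor coefficients. Then $|\tr\chi(W)|\le3[\chi]$,
$|\tr[\psi(W)M]|\le[\psi]\,|M|$ and $|M|\le3+|K|/\omega^2$. Hence
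\begin{equation}\label{avg}
|\langle\tr f(W)\rangle_I|\le\frac{3[\chi]}{\omega|I|}
+\frac{[\psi]}{4}\left(3+\frac{\langle|K|\rangle_I}{\omega^2}\right).
\end{equation}
Take $f(w)=\ln(1+w)$, so that ${\rm Re}\tr f(W)=\ln|\det(1+W)|$.
Although $f$ is unbounded, $\chi$ is a dilogarithm with
$[\chi]=\pi^2/6$, and
\[
\psi(w)=1+\frac32w+\sum_{m\ge2}\frac{2(-w)^m}{(m-1)m(m+1)},
\qquad[\psi]=3.
\]
If $\langle|K|\rangle_I\le\omega^2$, Eqs.(\ref{det}) and (\ref{avg})
yield
\begin{equation}\label{core}
\langle\tilde D\rangle_I\le3+3\ln2+\frac{\pi^2}{2\omega|I|}.
\end{equation}
The choice $\omega^2=\max(\kappa^2,\langle|K|\rangle_I)$ together with
Eq.(\ref{scale}) proves Eq.(\ref{mean}).

For Eq.(\ref{max}), let $\sigma_j$ reach its maximum on $[0,T]$ at
$\tau_*$, and choose $I\subset[0,T]$ of length $\pi/\omega$ containing
$\tau_*$. By Eq.(\ref{core}) there is a $\tau\in I$ with
$\tilde D(\tau)\le3+3\ln2+\pi/2$. The logarithm of the length of
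$(\xi,\xi')$ changes with $s$ at a rate of at most
$(1+|K|/\omega^2)/2$. So $\ln\tilde\sigma_j$ varies by at most $\pi$ on
$I$, and Eq.(\ref{scale}) gives
\[
\ln p_j(\tau)\ge\ln\sigma_j(\tau_*)-\ln r
-\left(3+3\ln2+\frac{3\pi}{2}\right).
\]
The number in parentheses is less than 10, which completes the proof.

Fewer neighbors can also be used. For $k\le3$ neighbors that are
independent in the phase space, let
$V_k=[\det(\xi_m\cdot\xi_n)]^{1/2}$ be the proper length, area or
volume that they span. Let $\Xi_k$ be the corresponding volume of the
vectors $(\xi_m,\dot\xi_m/\kappa)$. We call the set irrotational if
$\xi_m\cdot\dot\xi_n=\xi_n\cdot\dot\xi_m$ for all $m,n$. This condition
is conserved. It holds for neighbors released at rest in the triad, and
for any single neighbor.

{\it For every irrotational set, Eq.(\ref{mean}) holds with the
nonnegative quantity $\ln(\Xi_k/V_k)$ in place of $D$.}

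To see this, note that the proof above used nothing about $\Phi(0)$
except that it is symplectic. The ratio $\Xi_k/V_k$ depends only on the
span of the initial vectors. So we may take them orthonormal and
complete them to an orthogonal symplectic matrix. Multiply these $k$
columns by $n$ and their conjugate columns by $1/n$, and use the result
as $\Phi(0)$. As $n\to\infty$ we have
$n^{-k}\sigma_1\cdots\sigma_k\to\Xi_k$ and $n^{-k}p_1\cdots p_k\to V_k$,
and Fatou's lemma gives the statement.

If $K$ is bounded, $\ln\Xi_k$ has a bounded derivative. It follows that
$\tau^{-1}\ln V_k$ and $\tau^{-1}\ln\Xi_k$ have the same upper limit.
For $k=1$ this answers the question of \cite{LG}: the upper limit in
Eq.(\ref{WH}) is the LE of that neighbor in the phase space.

For a numerical computation, three neighbors are enough and the maximum
can be dropped. The procedure is as follows. (1) The observer and three
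neighbors with random initial deviations are integrated in a common
coordinate time $t$, together with $\tau$. (2) At the times
$t_0+m\Delta t$, $m=0,1,\dots$, with $t_0$ chosen at random in
$[0,\Delta t)$, the Gram--Schmidt procedure is applied to
$\xi_1,\xi_2,\xi_3$ with the inner product $h_{\alpha\beta}$ alone. Let
$d_k^{(m)}$ be the length of the $k$th vector after orthogonalization,
in units of the length to which it is reset. (3) The same linear
combinations are applied to the deviations of both the coordinates and
the velocities, within the slice of constant $t$ as in \cite{WH}. If
$\tau_m$ is the proper time of the $m$th step, the estimate of the
$k$th LE is
\begin{equation}\label{alg}
\Lambda_k^{(m)}=\frac{1}{\tau_m}\sum_{i=0}^m\ln d_k^{(i)}
=\frac{1}{\tau_m}\ln\frac{V_k(\tau_m)}{V_{k-1}(\tau_m)}.
\end{equation}
Here $V_0=1$, and $V_k$ refers to the first $k$ neighbors evolved
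without renormalization. The second equality holds because the
recombinations are triangular.

{\it Suppose that $\int_0^T|K|\,d\tau=O(T)$. Let $t$ be any time
coordinate that runs from $0$ to $\infty$ along the orbit, with
$U^0=dt/d\tau>0$. For almost all initial deviations and almost all
$t_0$ there is a constant $C$ such that, for all $m$ and $k=1,2,3$,
\begin{equation}\label{sample}
\left|\ln\frac{\sigma_1\cdots\sigma_k}{V_k}(\tau_m)\right|
\le8\ln(1+\kappa\tau_m)+4\ln^+U^0(\tau_m)+C.
\end{equation}
Hence $\Lambda_k^{(m)}\to\lambda_k$ in every gauge with
$\ln^+U^0=o(\tau)$.}

For the proof set $\omega=\kappa=1$ and take $f(w)=(1+w)^{-3/4}-1$.
Then $f_m=O(m^{-1/4})$ and $\psi=[(1+w)^{5/4}-(1+w)^2]/w$, so $[\chi]$
and $[\psi]$ are finite. The eigenvalues $w_j$ of $W$ lie in the unit
disk, and therefore
${\rm Re}\,(1+w_j)^{-3/4}\ge\cos(3\pi/8)\,|1+w_j|^{-3/4}$. By
Eq.(\ref{det}) and the inequality of arithmetic and geometric means,
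\[
e^{D/4}\le\frac{2^{3/4}}{3}\sum_{j=1}^3|1+w_j|^{-3/4}
\le\frac{2^{3/4}}{3\cos(3\pi/8)}\,{\rm Re}\tr(1+W)^{-3/4}.
\]
Eq.(\ref{avg}) now gives $\int_0^Te^{D/4}d\tau=O(T)$, and an
integration by parts gives
\begin{equation}\label{mom}
\int_0^\infty(1+\tau)^{-2}e^{D/4}\,d\tau<\infty.
\end{equation}
Let $G$ be the $6\times k$ matrix of the initial deviations, and put
$\rho=\sigma_1\cdots\sigma_k/V_k$. Clearly $\rho\ge\|G\|^{-k}$. Let the
rows of $R(\tau)$ be the first $k$ right singular vectors of $P(\tau)$.
A volume is at least as large as any of its minors, so
$V_k\ge p_1\cdots p_k|\det RG|$ and $\rho\le e^D/|\det RG|$.

Give the entries of $G$ independent standard normal distributions,
which does not change the sets of measure zero. For each $\tau$, $RG$
is a $k\times k$ matrix of the same kind. Then $|\det RG|$ is a product
of independent chi variables with $1,\dots,k$ degrees of freedom, and
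$|\det RG|^{-1/4}$ has a finite mean independent of $\tau$. By
Eq.(\ref{mom}) and Fubini's theorem, for almost every $G$,
\[
\int_0^{\Delta t}\sum_{m\ge0}
\frac{\rho(\tau_m)^{1/4}}{(1+\tau_m)^2\,U^0(\tau_m)}\,dt_0
=\int_0^\infty\frac{\rho^{1/4}}{(1+\tau)^2}\,d\tau<\infty.
\]
For almost every $t_0$ the series converges, so its terms are bounded.
This is Eq.(\ref{sample}). The limit $n\to\infty$ used earlier also
applies to Eq.(\ref{mom}). Thus Eq.(\ref{sample}) holds for every
irrotational set and almost every $t_0$, with $\Xi_k$ in place of
$\sigma_1\cdots\sigma_k$. This covers specially chosen neighbors, such
as one with the same energy and angular momentum as the observer.

We next test these results on models that can be treated exactly. For
a geodesic in anti-de Sitter spacetime, $K=\Omega^2$ is a constant
multiple of the identity. If $\Omega\ge\kappa$, then $p_j\le1$ and
$\sigma_j\ge(\Omega/\kappa)|\sin\Omega\tau|$. So the mean of $D$ over a
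period is at least $3\ln(\Omega/2\kappa)$, and the difference in
Eq.(\ref{max}) is at least $\ln(\Omega/\kappa)$ once
$T\ge\pi/(2\Omega)$. Letting $\Omega\to\infty$ shows that the
coefficients $3/2$ and $1$ of the logarithms in Eqs.(\ref{mean}) and
(\ref{max}) cannot be reduced.

The growth condition is sharp as well. Any $K$ occurs along the
geodesic $x^i=0$ of $ds^2=-[1+K_{ij}(t)x^ix^j]dt^2+dx^idx^i$. For
$K=e^{2\epsilon\tau}$ with $\epsilon>0$, the solutions are Bessel
functions of order zero in $e^{\epsilon\tau}/\epsilon$. Hence
$\xi=O(e^{-\epsilon\tau/2})$ and $\dot\xi=O(e^{\epsilon\tau/2})$. Each
$2\times2$ block of $\Phi$ has determinant 1, so $\sigma_j\ge1/p_j$. We
get $\lambda_j=\epsilon/2$ but $\Lambda_j=0$.

The maximum in Eq.(\ref{Lam}) is needed because the limit in
Eq.(\ref{WH}) may not exist. Consider the vacuum plane wave
\begin{equation}\label{pp}
ds^2=-2\,du\,dv+H(u)(y^2-x^2)\,du^2+dx^2+dy^2.
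\end{equation}
Along any future-directed timelike geodesic $\dot u=b>0$ is constant,
and $K=b^2\diag(H,-H,0)$. Let $H$ have period $3\pi/2$, with $H=1$ on
$[0,\pi)$ and $H=-1$ on $[\pi,3\pi/2)$. The monodromy matrices of the
first two components have traces $-2\cosh(\pi/2)$ and $0$. Thus
$\lambda_1=b/3$, the second component is bounded, and the third is
linear in $\tau$. The first component has negative Floquet multipliers,
so by Sturm's theorem each of its solutions has arbitrarily late zeros.
At these times $\Delta L=O(\tau)$. Consequently, for every neighbor
outside one hyperplane of initial data,
\begin{equation}\label{fail}
\liminf_{\tau\to\infty}\frac{\ln\Delta L}{\tau}\le0<
\limsup_{\tau\to\infty}\frac{\ln\Delta L}{\tau}=\lambda_1.
\end{equation}
The argument needs only that one trace is less than $-2$ and the other
lies in $(-2,2)$. It therefore applies also to smooth periodic profiles
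close to $H$ in the mean.

The same happens for typical bounded chaotic orbits. There is a smooth
metric $d\Sigma^2$ on the sphere whose geodesic flow is ergodic with a
positive LE \cite{Do,BG}. Take $ds^2=-dt^2+d\Sigma^2+d\phi^2$ with
$\phi$ periodic. Then $K=\diag(b^2{\cal K},0,0)$, where ${\cal K}$ is
the Gaussian curvature and $b=d\Sigma/d\tau$ is constant. By the
ergodic and Gauss--Bonnet theorems, $\int_0^T{\cal K}\,d\tau\to+\infty$
on almost every geodesic. This condition forces every solution of
$\ddot y+b^2{\cal K}y=0$ to have arbitrarily late zeros \cite{Wi}.
Hence Eq.(\ref{fail}) holds for almost every timelike geodesic and
almost every neighbor.

For volumes the failure is general. A geodesic has $\tr K\ge0$ under
the strong energy condition, and in particular in vacuum. It is
classical that this produces conjugate points \cite{HE}, and we can
relate their rate to the LEs. Take any irrotational triple. Let $N(T)$
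be the number of zeros of $V_3$ in $(0,T)$, each counted with the
dimension of the kernel of $J=(\xi_1,\xi_2,\xi_3)$, and let
$\nu=\liminf N(T)/T$.

{\it If $\tr K\ge0$ and $|K|\le\kappa^2$, then
\begin{equation}\label{caus}
\lambda_1+\lambda_2+\lambda_3\le
3\nu\ln\left(1+\frac{13\kappa}{\nu}\right),
\end{equation}
where the right side is read as $0$ for $\nu=0$. The factor $3$ cannot
be reduced.}

We use Morse's separation theorem \cite{Mor}: these zeros are isolated,
and their numbers in an interval differ by at most 3 for any two
irrotational triples. Set $\kappa=1$. Consider any irrotational triple
on an interval $(\tau_1,\tau_2)$ of length $x$ free of zeros. There
$\Theta=\dot JJ^{-1}$ is symmetric, $\dot\Theta=-\Theta^2-K$, and
$\Xi_3=V_3[\det(1+\Theta^2)]^{1/2}$. The Raychaudhuri equation
\[
\frac{d^2}{d\tau^2}V_3^{1/3}=-\frac13V_3^{1/3}
\left[\tr K+\tr\Theta^2-\frac13(\tr\Theta)^2\right]\le0
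\]
shows that $V_3^{1/3}/(\tau-\tau_1)$ does not increase. For a constant
unit vector $e$, the function $y=e^T\Theta e$ is finite on the interval
and obeys $\dot y\le1-y^2$. This forces
$-\coth(\tau_2-\tau)\le y\le\coth(\tau-\tau_1)$. If $x\ge2$, we conclude
that $V_3(\tau_2-1)\le(x-1)^3V_3(\tau_1+1)$ and
$\|\Theta(\tau_2-1)\|\le\coth1$. Since $|d\ln\Xi_3/d\tau|\le3$ and
$V_3\le\Xi_3$,
\[
\frac{\Xi_3(\tau_2)}{\Xi_3(\tau_1)}\le
\left[e^2\sqrt{1+\coth^21}\,(x-1)\right]^3\le(1+13x)^3.
\]
For $x\le2$ the same final bound follows from $e^x\le1+13x$.

Now take the first three right singular vectors of $\Phi(T)$, chosen as
in the decomposition of \cite{ADMS}, as initial data. They form an
irrotational triple with $\Xi_3(0)=1$ and
$\Xi_3(T)=\sigma_1\sigma_2\sigma_3$. Its zeros cut $(0,T)$ into at most
$N(T)+4$ intervals. By the concavity of the logarithm,
\[
\ln(\sigma_1\sigma_2\sigma_3)(T)\le
3[N(T)+4]\ln\left(1+\frac{13T}{N(T)+4}\right).
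\]
Dividing by $T$ and taking the lower limit proves Eq.(\ref{caus}).

To see that the factor 3 is optimal, let $K$ alternate between
$\diag(\frac12,-\frac14,-\frac14)$ for a unit time and zero for a long
time $\ell$. Each of the three monodromy traces is linear in $\ell$
with a nonzero slope, so $\lambda_j\sim\ell^{-1}\ln\ell$. The last two
components of a diagonal triple vanish at most once each. The first
component has a negative multiplier, so its Floquet solution has an odd
number of zeros per period. There is at most one zero in each of the
two parts of a period, hence exactly one in all. Thus $\nu\sim1/\ell$,
and the ratio of the two sides of Eq.(\ref{caus}) tends to 1.

All the hypotheses on $K$ hold for geodesics that stay in a compact
spatial region outside the horizon in the vacuum core-shell system
\cite{VL} studied in \cite{WH}. On such an orbit Eqs.(\ref{Lam}) and
(\ref{alg}) give the full spectrum. If $\lambda_1>0$, the volume
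spanned by three neighbors released at rest vanishes infinitely often,
so the direct analog of Eq.(\ref{WH}) for this volume has no limit.

For the maximum LE the force may be arbitrary, and the particle may
have a spin. Let $a$ depend on the position, on $U$, and on a spin
vector $S\perp U$ that is Fermi--Walker transported, as it is to first
order in the spin. Differentiating $\nabla_US=(a\cdot S)U$, we find
that $\eta=h\nabla_\xi S$ obeys
\[
\dot\eta=hR(U,\xi)S+(a\cdot S)\dot\xi-(S\cdot\dot\xi)a,
\]
where $R(U,\xi)$ is the curvature operator. The right side does not
contain $\eta$. If the coefficients here and in Eq.(\ref{dev}) are
bounded, there is a $b>0$ with
$\|\ddot\xi\|\le b(\|\xi\|+\|\dot\xi\|+\|\eta\|)$ and
$\|\dot\eta\|\le b(\|\xi\|+\|\dot\xi\|)$.

Let $m_0,m_1,m_2$ be the maxima of $\|\xi\|,\|\dot\xi\|,\|\eta\|$ on
$[0,T]$. As in Landau's interpolation inequality, Taylor's formula with
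a step $\ell\le\min(T/2,1/b)$ gives
$m_1\le2m_0/\ell+b\ell(m_0+m_1+m_2)/2$. Therefore
\[
m_1\le(1+4/\ell)m_0+b\ell m_2,\qquad
m_2\le\|\eta(0)\|+bT(m_0+m_1).
\]
For large $T$ choose $\ell=1/(2b^2T)$. Unless $\xi$ vanishes
identically, we obtain $m_1+m_2=O(T^2m_0)$. So
$T^{-1}\ln\max_{[0,T]}\Delta L$ tends to the phase-space LE of the
neighbor, spin included, whenever that LE exists and is nonnegative.

The second and third LEs do require some structure of the force. For a
particle at rest in flat spacetime, choose a force with the
linearization $\ddot\xi^1=3\dot\xi^1-2\xi^1$ and
$\ddot\xi^2=\ddot\xi^3=0$. Its two largest LEs are 2 and 1. Both belong
to the same spatial direction, and $\Lambda_2=0$.

The proof of Eqs.(\ref{mean}) and (\ref{max}) uses only the form of
Eq.(\ref{jac}). It applies without change to Newtonian motion, where
$K$ is the Hessian of the potential. With other constants it applies in
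any dimension, and so to the two axes of a thin beam of light as
functions of the affine parameter. We have not estimated the errors
caused by a finite separation or by numerical integration, and we do
not know whether distances give the lower LEs of a spinning particle.

\end{document}
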